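\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newtheorem*{keywords*}{Keywords}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp growth rates of sets of permutations\\ with bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $n$-permutations has \emph{VC-dimension} at most $k$ if there are no $k+1$ positions
on which it induces all $(k+1)!$ orders. Let $r_k(n)$ be the largest size of such a family.
Cibulka and Kyn\v{c}l determined $\log r_k(n)$ up to a constant factor for $k=3$ and for even
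$k\ge4$, and up to a factor $O(\log\alpha(n))$ for odd $k\ge 5$, where $\alpha$ is the inverse
Ackermann function. We determine it asymptotically for every $k\ge3$. We prove that
$r_3(n)=((2+o(1))\alpha(n))^n$ and that $r_k(n)=\mu_k(\alpha(n)\pm O(1))^n$ for $k\ge4$, where
$\mu_4(d)=2^d$, $\mu_5(d)=2^d d!$ and $\mu_{k+2}(d)=\mu_k(1)\cdots\mu_k(d)$. In particular,
$\log r_{2t+2}(n)\sim n\alpha(n)^t/t!$ and $\log r_{2t+3}(n)\sim n\alpha(n)^t\log\alpha(n)/t!$
for every $t\ge1$.

For $k\ge 4$ we also show that $n\mu_k(\alpha(n)\pm O(1))$ is the largest number of $1$-entries in an
$n\times n$ $(0,1)$-matrix in which no $k+1$ columns contain all permutation matrices of order $k+1$.
\end{abstract}

\begin{keywords*}
\rm VC-dimension, set of permutations, formation, Davenport--Schinzel sequence, inverse Ackermann
function, entropy
\end{keywords*}

\section{Introduction}

A set system shatters a set $K$ if its members cut out every subset of $K$. By Sauer's lemma, a
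system on $[n]=\{1,\dots,n\}$ that shatters only sets of bounded size has polynomially many members.
Raz~\cite{Raz} carried this notion over to \emph{$n$-permutations}, the bijections $[n]\to[n]$.
A set $\cP$ of $n$-permutations \emph{shatters} $K\subseteq[n]$ if for every ordering
$c_1,\dots,c_{|K|}$ of $K$ some $\pi\in\cP$ satisfies $\pi(c_1)<\dots<\pi(c_{|K|})$.
The \emph{VC-dimension} of $\cP$ is the largest size of a set that it shatters. We write $r_k(n)$ for
the largest size of a set of $n$-permutations of VC-dimension at most $k$. Adding one permutation
raises the dimension by at most one, so for $n\ge k$ we could equally require dimension exactly $k$.

Raz proved that $r_2(n)=2^{O(n)}$ and asked whether the same holds for every $k$. This would have
strengthened the Stanley--Wilf conjecture, now a theorem of Marcus and Tardos~\cite{MT}.
Cibulka and Kyn\v{c}l~\cite{CK} showed that the answer is negative, but only just. With $\alpha(n)$
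the inverse Ackermann function (see Section~\ref{sub:ones}), they proved for every $t\geq 1$ that
\begin{gather*}
(\alpha(n)/2-O(1))^n\le r_3(n)\le\alpha(n)^{(4+o(1))n},\\
(1-o(1))\frac{\alpha(n)^t}{t!}\le\frac{\log r_{2t+2}(n)}{n}\le(2+o(1))\frac{\alpha(n)^t}{t!},\\
(1-o(1))\frac{\alpha(n)^t}{t!}\le\frac{\log r_{2t+3}(n)}{n}
\le(2+o(1))\frac{\alpha(n)^t\log\alpha(n)}{t!}.
\end{gather*}
Kyn\v{c}l~\cite{Kyncl} applied these upper bounds to the enumeration of simple topological graphs.

We close all three gaps. Define
\[
\mu_2(d)=2,\qquad \mu_3(d)=2d,\qquad \mu_k(d)=\prod_{i=1}^d\mu_{k-2}(i)\quad\text{for }k\ge4 .
\]
Thus $\mu_4(d)=2^d$, $\mu_5(d)=2^dd!$ and $\mu_6(d)=2^{d(d+1)/2}$. The upper bounds are the subject of
Section~\ref{sec:ub}.

\begin{theorem}\label{thm:ub}
For every fixed $k\ge4$,
\[
r_3(n)\le\bigl((2+o(1))\alpha(n)\bigr)^n\qquad\text{and}\qquad
r_k(n)\le\mu_k\bigl(\alpha(n)+O(1)\bigr)^n .
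\]
\end{theorem}

Section~\ref{sec:lb} supplies matching constructions.

\begin{theorem}\label{thm:lb}
For every fixed $k\ge4$,
\[
r_3(n)\ge\bigl(2\alpha(n)-O(1)\bigr)^n\qquad\text{and}\qquad
r_k(n)\ge\mu_k\bigl(\alpha(n)-O(1)\bigr)^n .
\]
\end{theorem}

The usual definitions of $\alpha(n)$ differ by additive constants. So for $k\ge4$ the two theorems are
as precise as a statement independent of the definition can be. To make them explicit, put
$h_t=1+\frac12+\dots+\frac1t$. Induction on $t$, comparing sums with integrals, gives
\[
\log\mu_{2t+2}(d)=\binom{d+t-1}{t},\qquad
\log\mu_{2t+3}(d)=\frac{d^t}{t!}\bigl(\log(2d)-h_t\log e\bigr)+O(d^{t-1}\log d).
\]

\begin{corollary}\label{cor:main}
Writing $\alpha=\alpha(n)$, we have $r_3(n)^{1/n}=(2+o(1))\alpha$, $r_4(n)^{1/n}=\Theta(2^\alpha)$ and,
for every fixed $t\ge1$,
\begin{align*}
\tfrac1n\log r_{2t+2}(n)&=\frac{\alpha^t}{t!}\pm O(\alpha^{t-1}),\\
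\tfrac1n\log r_{2t+3}(n)&=\frac{\alpha^t}{t!}\bigl(\log(2\alpha)-h_t\log e\bigr)
\pm O(\alpha^{t-1}\log\alpha).
\end{align*}
\end{corollary}

All our matrices have entries $0$ and $1$, and $|M|$ is the number of $1$-entries of $M$. A set of $s$
columns \emph{contains} an $s\times s$ permutation matrix $P$ if, for some $s$ rows, the resulting
submatrix has a $1$ wherever $P$ does. Following~\cite{CK}, let $p_k(n)$ be the maximum of $|M|$ over
$n\times n$ matrices in which no $k+1$ columns contain all $(k+1)\times(k+1)$ permutation matrices.
For odd $k\ge5$, the bounds on $\log(p_k(n)/n)$ in~\cite{CK} are also a factor of about
$\log\alpha(n)$ apart. We show that the upper one is the truth.

\begin{theorem}\label{thm:p}
For every fixed $k\ge4$ we have $p_k(n)=n\,\mu_k(\alpha(n)\pm O(1))$.
\end{theorem}

Let us explain why the known results on sequences do not settle these questions. A
\emph{Davenport--Schinzel sequence of order $k$} has no two equal adjacent symbols and no alternating
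subsequence $abab\dots$ of length $k+2$. Let $\lambda_k(n)$ be the largest length of such a sequence
on $n$ symbols. The lower bounds in~\cite{CK} come from these sequences. After the work of Hart and
Sharir~\cite{HS}, Agarwal, Sharir and Shor~\cite{ASS} and Nivasch~\cite{Niv}, Pettie~\cite{PetDS}
proved that
\[
\lambda_5(n)=\Theta\bigl(n\alpha(n)2^{\alpha(n)}\bigr),\qquad
\lambda_{2t+3}(n)=n2^{(1+o(1))\alpha(n)^t/t!}\quad\text{for }t\ge2 .
\]
These sequences are therefore too short to produce the factor $\log\alpha(n)$.

An \emph{$(r,s)$-formation} in a sequence is a subsequence made of $s$ successive permutations of the
same $r$ symbols~\cite{Kla92,Niv}. In a matrix, it consists of $r$ columns and a partition of the rows
into $s$ intervals such that each of the columns has a $1$-entry in each interval.
Pettie~\cite{Pet3} showed that the factor $\log\alpha(n)$ does occur for sequences with no
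$(3,2t+4)$-formation. However, a sequence can contain all orderings of $k+1$ symbols without
containing a $(3,k+1)$-formation, so this does not imply Theorem~\ref{thm:lb}. Our construction is a
variant of his, and the new part is the proof that no $k+1$ symbols appear in all orders
(Lemma~\ref{lem:tree}).

Pettie also found sharp bounds for the doubled formations that underlie the upper bounds
in~\cite{CK}. The counting argument of~\cite{CK}, however, squares the density of the matrices
involved. Even an optimal density gives only $\alpha(n)^{(2+o(1))n}$ for $k=3$, and leaves the
coefficient $2/t!$ unchanged. We avoid the squaring by refining the rows one binary scale at a time.
This needs only ordinary formations, in the following form. It matters here that $r$ may be large and
that $D$ does not depend on $n$.

\begin{lemma}\label{lem:form}
For $k\ge3$ and $\eps>0$ there are constants $c=c(k)$ and $D=D(k,\eps)\ge1$ with the following
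property. Let $n\ge7$, $m\le n$ and $r\ge2$. Put $g_3=(1+\eps)(2\alpha(n)+1)$, and
$g_k=\mu_k(\alpha(n)+c)$ for $k\ge4$. Then every $m\times n'$ matrix $M$ with no $(r,k+1)$-formation
satisfies $|M|\le g_kn'+Drm$.
\end{lemma}

The constant $2$ in the upper bound on $r_3(n)$ requires a further entropy argument, given in
Section~\ref{sub:three}. We do not know the true size of the error term.

\begin{problem}
Is $r_3(n)\le(2\alpha(n)+O(1))^n$?
\end{problem}

Apart from textbook facts, the only result that we use without proof is Lemma~\ref{lem:niv}.
Logarithms and entropies are binary.

\section{Upper bounds}\label{sec:ub}

\subsection{Numbers of $1$-entries in formation-free matrices}\label{sub:ones}

We use the Ackermann hierarchy of~\cite{Niv}: $A_1(y)=2y$, and for $d\ge2$, $A_d(0)=1$ and
$A_d(y)=A_{d-1}(A_d(y-1))$. Its inverses are $\alpha_d(m)=\min\{y:A_d(y)\ge m\}$ and
$\alpha(n)=\min\{d:A_d(3)\ge n\}$. They agree with the functions used in~\cite{CK}.

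For $d\ge2$ let $Q_2(d)=2$ and $Q_3(d)=2d$. For $k\ge4$ let $Q_k(2)=2^{k-1}$ and
\[
Q_k(d)=2Q_{k-1}(d)+Q_{k-2}(d)\bigl(Q_k(d-1)-2\bigr)\qquad\text{for }d\ge3 .
\]
The number $Q_k(d)+1$ is called $R_k(d)$ in~\cite{Niv} and $R_{k+1}(d)$ in~\cite{CK}. The next lemma is
Nivasch's Corollary~5.14 in~\cite{Niv}. Its linear dependence on $r$ is recorded
in~\cite[Lemma~2.5]{CK}, and the passage from sequences to matrices is~\cite[Lemma~2.1]{CK}.

\begin{lemma}[\cite{Niv,CK}]\label{lem:niv}
For every $k\ge3$ there is a constant $C_k$ such that the following holds for all $r,d\ge2$. A matrix
with $m$ rows, no $(r,k+1)$-formation and more than $Q_k(d)$ $1$-entries in each column has at most
$C_krm\,\alpha_d(m)^{k-2}$ columns.
\end{lemma}

For $k\ge4$ we have $\mu_k(d+1)=\mu_k(d)\mu_{k-2}(d+1)\ge2\mu_k(d)$. Hence a constant factor in front
of $\mu_k$ can be absorbed by adding a constant to its argument. We do this without further comment.

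\begin{lemma}\label{lem:Q}
For every $k\ge2$ there is a constant $c$ such that $Q_k(d)\le\mu_k(d+c)$ for all $d\ge2$.
\end{lemma}

\begin{proof}
This is clear for $k\le3$. Let $k\ge4$, let $c$ work for $k-1$ and $k-2$, and put
$q(d)=Q_k(d)/\mu_k(d+c)$. The recurrence gives
\[
q(d)\le q(d-1)+2\mu_{k-1}(d+c)/\mu_k(d+c).
\]
The series $\sum_d\mu_{k-1}(d)/\mu_k(d)$ converges. Indeed, its terms are $2d/2^d$ for $k=4$ and $1/d!$
for $k=5$, and for $k\ge6$ its $d$th term is the product of the first $d$ terms of the series for $k-2$.
So $q$ is bounded.
\end{proof}

The following proof combines two standard devices: splitting columns, as in~\cite{Niv}, and a greedy
partition into pieces of lower order, as in~\cite{ASS}.

\begin{proof}[Proof of Lemma~\ref{lem:form}]
Put $d=\alpha(n)\ge2$, so that $\alpha_d(m)\le3$. We begin with a weaker bound. Cut each column of $M$
into groups of $Q_k(d)+1$ consecutive $1$-entries, discarding at most $Q_k(d)$ entries, and give each
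group its own column. Two groups from the same column cannot belong to one formation, so the new matrix
has no $(r,k+1)$-formation. With $C=3^{k-2}C_k$, Lemma~\ref{lem:niv} yields
\begin{equation}\label{eq:weak}
|M|\le(Q_k(d)+1)(n'+Crm).
\end{equation}

We now use induction from $k-2$ to $k$. The conclusion of the lemma holds for $k=1,2$ with $g_1=1$,
$g_2=2$ and $D=1$. Indeed, after deleting the lowest $1$-entry of each column, and for $k=2$ also the
highest, fewer than $r$ entries remain in each row. Let $k\ge3$, let $D'$ be the constant for $k-2$
(with $\eps=1$), and fix an integer $K\ge2$.

Going down from the top row, repeatedly cut off a shortest interval of rows that contains a
$(Kr,k-1)$-formation. Suppose that $q$ intervals are cut off. In each of them, fewer than $r$ columns of
the formation have $1$-entries both above and below the interval. So more than $(K-1)r$ columns have
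their highest or lowest $1$-entry in it, and $q\le2n'/((K-1)r)$.

If $q=0$, the induction hypothesis gives $|M|\le g_{k-2}n'+D'Krm$. Otherwise, make the last row of each
of the $q$ intervals an interval of its own. Together with the leftover rows, we obtain a partition into
$m'\le3q$ intervals, none of which contains a $(Kr,k-1)$-formation. Let $n_i$ be the number of columns
that are nonzero in the $i$th interval. Merging each interval into one row gives a matrix with $m'$
rows, $\sum n_i$ $1$-entries and no $(r,k+1)$-formation. We apply the induction hypothesis to each
interval and~\eqref{eq:weak} to the merged matrix, and get
\[
|M|\le g_{k-2}\sum_i n_i+D'Krm\le g_{k-2}(Q_k(d)+1)\Bigl(1+\frac{6C}{K-1}\Bigr)n'+D'Krm .
\]
This bound covers the case $q=0$ as well. For $k=3$, choose $K$ with $6C/(K-1)\le\eps$. For $k\ge4$,
choose $K=2$. By Lemma~\ref{lem:Q}, the coefficient of $n'$ is then
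$O(\mu_{k-2}(d+c+1)\mu_k(d+c))=O(\mu_k(d+c+1))$ for some constant $c$.
\end{proof}

The columns of a $(k+1,k+1)$-formation contain all permutation matrices of order $k+1$. Taking $r=k+1$
therefore gives the upper bound in Theorem~\ref{thm:p}.

\begin{corollary}\label{cor:pub}
For every fixed $k\ge4$ we have $p_k(n)\le n\mu_k(\alpha(n)+O(1))$.
\end{corollary}

\subsection{Sets of permutations with bounded VC-dimension}\label{sub:perm}

We regard the positions of a permutation as columns and its values as rows. An \emph{$L$-strip} is a
set of rows $\{(\beta-1)L+1,\dots,\beta L\}\cap[n]$, and we identify it with its number $\beta$. The
value $\pi(c)$ lies in the strip $\pi_L(c)=\lceil\pi(c)/L\rceil$.

A \emph{state} is a pair $(\cP,F)$, where $F\subseteq[n]$ and $\cP$ is a nonempty set of
$n$-permutations that all agree outside $F$. Its matrix $M_L(\cP,F)$ has a row for each $L$-strip and a
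column for each $c\in F$. The entry $(\beta,c)$ is $1$ exactly when $\pi_L(c)=\beta$ for some
$\pi\in\cP$.

Suppose that a matrix has at most $\gamma n$ $1$-entries and that $1\le f\le n$. By the inequality of
arithmetic and geometric means, the number of ways to choose a $1$-entry in each of $f$ given columns is
at most
\begin{equation}\label{eq:amgm}
(\gamma n/f)^f\le e^{n-f}\gamma^f .
\end{equation}
The right-hand side is also a valid bound for $f=0$.

The next lemma is a form of the deletion step of Raz~\cite{Raz} and of Cibulka and
Kyn\v{c}l~\cite[Section~2.3]{CK}. We add one feature. The columns on which we condition are fixed
completely and leave $F$, which will repay most of the cost of the step.

\begin{lemma}\label{lem:step}
Let $(\cP,F)$ be a state in which $\cP$ has VC-dimension at most $k$. Suppose that $M_L(\cP,F)$ contains
an $(r,k+1)$-formation with $r\ge2k$. Then there is a state $(\cP',F')$ with $\cP'\subseteq\cP$,
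$F'\subseteq F$ and $q=|F\setminus F'|\le k$ such that
\[
|\cP'|\ge\frac{|\cP|}{2(2rL)^q}\qquad\text{and}\qquad
|M_L(\cP',F')|\le|M_L(\cP,F)|-\frac{r}{2(k+1)!}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the set of columns of the formation. For $c\in C$ and $i\in[k+1]$, choose a $1$-entry
$(\beta(c,i),c)$ in the $i$th interval of the formation. For $Q\subseteq C$ and an injection
$\phi:Q\to[k+1]$, put
\[
\cP_\phi=\{\pi\in\cP:\pi_L(c)=\beta(c,\phi(c))\text{ for all }c\in Q\}.
\]
Call $Q$ \emph{rich} if $|Q|\le k+1$ and $|\cP_\phi|\ge(2r)^{-|Q|}|\cP|$ for every such $\phi$. The
empty set is rich, and a rich set of size $k+1$ would be shattered. So a largest rich set $Q$ has size
$q\le k$.

For each $u\in C\setminus Q$ choose an injection $\phi_u$ on $Q\cup\{u\}$ with
$|\cP_{\phi_u}|<(2r)^{-q-1}|\cP|$. There is a set $U$ of at least $(r-k)/(k+1)!\ge r/(2(k+1)!)$ columns
$u$ for which the maps $\phi_u$ have the same restriction $\phi$ to $Q$. As $|U|\le r$, the set
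$\cP_\phi\setminus\bigcup_{u\in U}\cP_{\phi_u}$ has at least $\frac12(2r)^{-q}|\cP|$ members. None of
them uses any of the entries $(\beta(u,\phi_u(u)),u)$ with $u\in U$. They have at most $L^q$ different
restrictions to $Q$. Let $\cP'$ consist of those with the most frequent restriction, and let
$F'=F\setminus Q$.
\end{proof}

We apply this step while halving the length of the strips. Working through binary scales goes back to
Klazar's reduction~\cite{Kla00} for the Stanley--Wilf conjecture.

\begin{lemma}\label{lem:scales}
For $k\ge3$, $D\ge1$ and $0<\eps\le1$ there is a constant $C$ with the following property. Let
$g\ge4kD/\eps$ and $\gamma=(1+\eps)g$. Suppose that for all $r\ge2$ and $m\le n$, every matrix with $m$
rows, at most $n$ columns and no $(r,k+1)$-formation has at most $gn+Drm$ $1$-entries. Let
$L=2^j\le n$ and $\delta=C(j+1)/2^j$. Then for every nonempty set $\cP$ of $n$-permutations of
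VC-dimension at most $k$ there is a state $(\cP',F)$ with $\cP'\subseteq\cP$ such that
\[
|M_L(\cP',F)|\le\gamma n,\qquad n-|F|\le\delta n,\qquad
|\cP|\le2^{\delta n}\gamma^{\,n-|F|}\,|\cP'| .
\]
\end{lemma}

\begin{proof}
Define the \emph{weight} of a state $(\cP',F)$ to be $|\cP'|\gamma^{-|F|}$. Start with $(\cP,[n])$ and
put $J=\lceil\log n\rceil$. The matrix $M_{2^J}$ has one row, so $|M_{2^J}|\le\gamma n$. We run phases
$i=J-1,J-2,\dots,j$, and phase $i$ ends with $|M_{2^i}|\le\gamma n$.

At the start of phase $i$ we have $|M_{2^i}|\le2|M_{2^{i+1}}|\le2\gamma n$. The matrix $M_{2^i}$ has
$m\le2n/2^i$ rows. Put $r=\lfloor\eps g2^i/(2D)\rfloor$. Then
\[
r\ge2k,\qquad \frac{\eps\gamma2^i}{8D}\le r\le\gamma2^i,\qquad gn+Drm\le\gamma n .
\]
As long as $|M_{2^i}|>\gamma n$, the matrix contains an $(r,k+1)$-formation, and we apply
Lemma~\ref{lem:step}. The number of steps in the phase is at most
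\[
2\gamma n\cdot\frac{2(k+1)!}{r}\le\frac{32(k+1)!\,D}{\eps}\cdot\frac n{2^i}.
\]
Each step removes $q\le k$ columns from $F$ and multiplies the weight by at least
\[
\frac{\gamma^q}{2(2r2^i)^q}\ge\frac1{2(2\cdot4^i)^q}\ge2^{-2k(i+1)} .
\]
Note that $\gamma$ has cancelled. Since $\sum_{i\ge j}(i+1)2^{-i}=O((j+1)2^{-j})$, for a suitable $C$
all the phases together remove at most $\delta n$ columns and divide the weight by at most
$2^{\delta n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub} for $k\ge4$]
For large $n$, Lemma~\ref{lem:form} allows us to apply Lemma~\ref{lem:scales} with $g=g_k$, $\eps=1$
and $j=0$. A member of $\cP'$ is determined by one $1$-entry in each column of $M_1(\cP',F)$. So
$|\cP'|\le e^n\gamma^{|F|}$ by~\eqref{eq:amgm}, and
$|\cP|\le(2^Ce\gamma)^n\le\mu_k(\alpha(n)+O(1))^n$.
\end{proof}

\subsection{Sets of permutations with VC-dimension $3$}\label{sub:three}

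For $k=3$ the same proof gives $r_3(n)\le O(\alpha(n))^n$. The constant factor is lost mainly in the
last few phases. We therefore stop at strips of a large constant length, and show that the order inside
a strip is almost always determined.

Fix a state $(\cP,F)$ and a length $L$. The \emph{profile} of $\pi\in\cP$ is the vector
$(\pi_L(c))_{c\in F}$. Let $x$ be a profile. Columns $a,b\in F$ with $x_a=x_b=\beta$ are
\emph{swappable} for $x$ if two members of $\cP$ with profile $x$ order $a$ and $b$ differently. In that
case the strip $\beta$ is \emph{ambiguous} for $x$. Two members of $\cP$ with the same profile use the
same rows of each strip for the columns of $F$. Hence a profile with $p$ ambiguous strips belongs to at
most $(L!)^p$ members of $\cP$.

\begin{lemma}\label{lem:amb}
For every integer $L\ge1$ and every $\eta\in(0,1)$ there is $\gamma_0$ such that the following holds
for all $\gamma\ge\gamma_0$ and all $n$. If $(\cP,F)$ is a state, $\cP$ has VC-dimension at most $3$ and
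$|M_L(\cP,F)|\le\gamma n$, then at most $\gamma^{|F|}(L!)^{-n}$ profiles have more than $\eta n$
ambiguous strips.
\end{lemma}

The idea is to find a strip with many swappable pairs whose columns can also be placed, almost
independently, above and below that strip. Independence comes from conditioning on a few random
coordinates. This is the pinning method of Montanari~\cite{Mon} and of Raghavendra and Tan~\cite{RT}.
We write $H$ for entropy and $I$ for mutual information; see~\cite{CT} for their basic properties.

\begin{proof}
Let $\cX$ be the set of these profiles, and suppose that $|\cX|>\gamma^{|F|}(L!)^{-n}$. In particular
$|F|\ge\eta n$. Implicit constants in this proof depend only on $L$ and $\eta$, and $\gamma$ is large
in terms of them. Put $\Gamma=16/\eta$ and $\xi=\eta/32$.

Call a row or column of $M_L(\cP,F)$ \emph{light} if it has at most $\Gamma\gamma$ $1$-entries. All but
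at most $n/\Gamma$ rows and $n/\Gamma$ columns are light. For a light strip $\beta$, let $C_\beta$ be
the set of light columns with a $1$-entry in row $\beta$. A \emph{marker} is a pair $(\beta,f)$, where
$\beta$ is light and $f$ is a two-element subset of $C_\beta$.

For each $x\in\cX$ and each light $\beta$, choose a pair $Y_\beta(x)\subseteq C_\beta$ that $x$ places
in $\beta$ and that is swappable for $x$. If there is none, put $Y_\beta(x)=\emptyset$. The markers
$(\beta,Y_\beta(x))$ are the \emph{markers of $x$}. Their pairs are disjoint, and their number is at
least $\eta n-2n/\Gamma=7\eta n/8$ and at most $n$.

\medskip\noindent\emph{Step 1: conditioning.}
Let $\cY\subseteq\cX$ be nonempty, let $X$ be uniform on $\cY$, and write $Y_\beta=Y_\beta(X)$. For a
light strip $\beta$ and $\mathbf c=(c_1,c_2,c_3)\in C_\beta^3$ put
\[
\Delta(\beta,\mathbf c)=I(Y_\beta;X_{c_1})+I(Y_\beta,X_{c_1};X_{c_2})
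+I(Y_\beta,X_{c_1},X_{c_2};X_{c_3}).
\]
Let $\Delta(\cY)$ be the sum of these numbers over all $\beta$ and $\mathbf c$. We claim that some
$\cY$ satisfies
\begin{equation}\label{eq:pin}
|\cY|\ge8^{-n}|\cX|\qquad\text{and}\qquad\Delta(\cY)=O(n\gamma^{5/2}\log\gamma).
\end{equation}

Let $T=\lceil n/\sqrt\gamma\,\rceil$. Choose $X\in\cX$, $\tau\in\{0,\dots,T-1\}$ and
$v_1,\dots,v_T\in F$ uniformly and independently. Put
$V=(\tau,v_1,\dots,v_\tau,X_{v_1},\dots,X_{v_\tau})$. Given $V$, the profile $X$ is uniform on the set
$\cX_V$ of members of $\cX$ consistent with $V$. For every function $Z$ of $X$, the chain rule gives
\begin{equation}\label{eq:chain}
\sum_{c\in F}I(Z;X_c\mid V)=\frac{|F|}{T}\,I(Z;X_{v_1},\dots,X_{v_T}\mid v_1,\dots,v_T)
\le\sqrt\gamma\,H(Z).
\end{equation}
Each of the variables $Y_\beta$, $(Y_\beta,X_{c_1})$ and $(Y_\beta,X_{c_1},X_{c_2})$ takes
$O(\gamma^4)$ values. We apply~\eqref{eq:chain} to them in order to sum the three terms of
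$\Delta(\beta,\mathbf c)$ over $c_1$, $c_2$ and $c_3$, respectively. There are $O(\gamma^2)$ choices of
the other two columns and at most $n$ strips. Hence
$\mathbb E\,\Delta(\cX_V)=O(n\gamma^{5/2}\log\gamma)$.

A random column of $F$ has on average at most $\gamma/\eta$ $1$-entries. By the concavity of the
logarithm,
\[
\mathbb E\log\frac{|\cX|}{|\cX_V|}=I(X;V)\le(T-1)\log(\gamma/\eta)\le n .
\]
By Markov's inequality, there is a value of $V$ for which both $\Delta(\cX_V)$ and
$\log(|\cX|/|\cX_V|)$ are at most three times their expectations. This proves~\eqref{eq:pin}.
From now on, $X$ is uniform on such a set $\cY$, and we consider only markers of members of $\cY$.

\medskip\noindent\emph{Step 2: discarding atypical markers.}
A triple $\mathbf c\in C_\beta^3$ is \emph{blocked} for the marker $(\beta,f)$ if there are sets
$S_1,S_2,S_3$ of strips such that $\Pr[X_{c_i}\in S_i]\ge\xi$ for each $i$, but
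\[
\Pr[Y_\beta=f,\ X_{c_1}\in S_1,\ X_{c_2}\in S_2,\ X_{c_3}\in S_3]=0 .
\]
Consider the relative entropy of the law of $(X_{c_1},X_{c_2},X_{c_3})$ given $Y_\beta=f$ with respect
to the product of the three unconditional marginals. Its average over the value $f$ of $Y_\beta$ is
$\Delta(\beta,\mathbf c)$. If $\mathbf c$ is blocked for $(\beta,f)$, it is at least
$-\log(1-\xi^3)\ge\xi^3$. Call a marker \emph{dependent} if more than $\gamma^{11/4}$ triples are
blocked for it. The expected number of dependent markers of $X$ is then at most
\[
\Delta(\cY)/(\xi^3\gamma^{11/4})=O(n\gamma^{-1/4}\log\gamma).
\]

For $c\in F$, let $\ell_c$ be the first strip with $\Pr[X_c\le\ell_c]\ge\xi$. Let $\ell'_c$ be the
first strip with $\Pr[\ell_c<X_c\le\ell'_c]\ge\xi$, or the last strip if there is none. Define $u_c$
and $u'_c$ in the same way, starting from the other end. These four strips are the \emph{pivots} of $c$.
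A strip $\beta$ is \emph{central} for $c$ if $\ell'_c<\beta<u'_c$. In that case each of the events
\begin{equation}\label{eq:events}
X_c\le\ell_c,\qquad\ell_c<X_c<\beta,\qquad\beta<X_c<u_c,\qquad X_c\ge u_c
\end{equation}
has probability at least $\xi$. With probability at least $1-4\xi$, the strip $X_c$ is central for $c$
or a pivot of $c$.

Let $\cB$ be the set of markers $(\beta,f)$ that are not dependent and such that, for both columns of
$f$, the strip $\beta$ is central or a pivot. The expected number of markers of $X$ in $\cB$ is at least
\[
7\eta n/8-4\xi n-O(n\gamma^{-1/4}\log\gamma)\ge\eta n/2 .
\]
So with probability at least $\eta/4$, the profile $X$ has at least $h=\lceil\eta n/4\rceil$ markers
in $\cB$.

\medskip\noindent\emph{Step 3: a dense graph of swappable pairs.}
Any $h$ markers of a profile determine $2h$ of its coordinates. By~\eqref{eq:pin}
and~\eqref{eq:amgm},
\[
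\frac\eta4\,(8\,L!)^{-n}\gamma^{|F|}\le\frac\eta4\,|\cY|
\le\binom{|\cB|}{h}e^n\gamma^{|F|-2h}
\le\Bigl(\frac{e|\cB|}{h\gamma^2}\Bigr)^he^n\gamma^{|F|}.
\]
Taking $h$th roots and using $n/h\le4/\eta$, we get $|\cB|=\Omega(\gamma^2n)$. At most $4\Gamma\gamma n$
markers have a strip that is a pivot of one of their columns. Hence there is a strip $\beta$ with
$\Omega(\gamma^2)$ markers $(\beta,f)\in\cB$ such that $\beta$ is central for both columns of $f$.
These pairs $f$ are the edges of a graph $G$ on $C_\beta$.

By two applications of H\"older's inequality, there are at least $N^{24}(2E/N^2)^{144}$ homomorphisms
from $K_{12,12}$ to a graph with $N$ vertices and $E$ edges. As $|C_\beta|\le\Gamma\gamma$, there are
$\Omega(\gamma^{24})$ homomorphisms to $G$. Only $O(\gamma^{23})$ of them are not injective. Only
$O(\gamma^2\cdot\gamma^{11/4}\cdot\gamma^{19})$ of them have an edge $f$ and three further vertices that
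form a blocked triple for $(\beta,f)$. So $G$ contains a copy of $K_{12,12}$ with no such edge and
triple. Fix this copy. The strip $\beta$ is central for all its vertices.

\medskip\noindent\emph{Step 4: a shattered set.}
Let $w,a,b,z$ be distinct vertices of the copy. We claim that some $\pi\in\cP$ satisfies
$\pi(w)<\pi(a)<\pi(b)<\pi(z)$ in each of the following cases. The profiles that we use exist
by~\eqref{eq:events}, because the relevant triples are not blocked.
\begin{itemize}
\item[(i)] \emph{The vertices $a$ and $b$ lie in different parts.} Take $x\in\cY$ with
$Y_\beta(x)=\{a,b\}$, $x_w\le\ell_w$ and $x_z\ge u_z$. (The third vertex of the triple is arbitrary and
unrestricted.) Since $a$ and $b$ are swappable, some permutation with profile $x$ has the required order.
\item[(ii)] \emph{We have $\ell_w\le\ell_a$.} Let $b'\notin\{w,a,z\}$ be a neighbor of $b$ in the copy.
Take $x\in\cY$ with $Y_\beta(x)=\{b,b'\}$, $x_w\le\ell_w$, $\ell_a<x_a<\beta$ and $x_z\ge u_z$. Then
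$x_w<x_a<x_b<x_z$.
\item[(iii)] \emph{We have $u_b\le u_z$.} This is the mirror image of (ii).
\end{itemize}

Sort the $24$ vertices $c$ of the copy by $\ell_c$. One part has at least six vertices in the first
half, and then the other part has at least six in the second half. Repeat this with the twelve vertices
so obtained, now sorting by $u_c$. We get three-element subsets $U$ and $U'$ of different parts such
that $\ell_c\le\ell_{c'}$ for all $c\in U$ and $c'\in U'$. Moreover, either $u_c\le u_{c'}$ for all
these pairs, or $u_c\ge u_{c'}$ for all of them.

In the first case, take two vertices of $U$ and two of $U'$, and let $w,a,b,z$ be any ordering of them.
If (i) fails, then either $a,b\in U'$ and $w\in U$, which gives (ii), or $a,b\in U$ and $z\in U'$, which
gives (iii). In the second case, take $U'$ and one vertex of $U$. If (i) fails for an ordering, then
$a,b\in U'$. Now either $w\in U$, which gives (ii), or $z\in U$, which gives (iii). In both cases $\cP$
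shatters four columns, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub} for $k=3$]
Fix $0<\eps\le1$ and take $g=g_3$ and $D$ from Lemma~\ref{lem:form}. Choose a constant $L=2^j$ for which
$\delta\le\eps$ in Lemma~\ref{lem:scales}, and then $\eta\in(0,1)$ with $(L!)^\eta\le2^\eps$. For large
$n$, both Lemma~\ref{lem:scales} and Lemma~\ref{lem:amb} apply with
$\gamma=(1+\eps)^2(2\alpha(n)+1)$. By~\eqref{eq:amgm}, the state $(\cP',F)$ has at most
$e^{\eps n}\gamma^{|F|}$ profiles. Counting separately those with at most $\eta n$ ambiguous strips and
the others, we obtain
\[
|\cP'|\le(L!)^{\eta n}e^{\eps n}\gamma^{|F|}+(L!)^n\gamma^{|F|}(L!)^{-n}
\le2(2e)^{\eps n}\gamma^{|F|}.
\]
Thus $|\cP|\le2(4e)^{\eps n}\gamma^n$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Lower bounds}\label{sec:lb}

\subsection{Thin sequences}\label{sub:thin}

A sequence $S$ \emph{shatters} a set $K$ of symbols if every ordering of $K$ is a subsequence of $S$.
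It shatters $K$ \emph{twice} if, for some position $t$, both the prefix ending at $t$ and the suffix
starting at $t$ shatter $K$. Both properties pass to subsets of $K$. For $k\ge2$, we call $S$
\emph{$k$-thin} if it shatters no set of $k+1$ symbols and shatters no set of $\max\{k-1,2\}$ symbols
twice. We need only the first condition in the end; the second one carries the induction. Subsequences of
$k$-thin sequences are $k$-thin. A \emph{block} is a run of consecutive positions, possibly empty, whose
symbols are distinct.

\begin{lemma}\label{lem:seq}
For every $k\ge2$ there is an integer $c\ge1$ such that for all integers $i,x\ge1$ there is a nonempty
$k$-thin sequence $S_k(i,x)$ with the following properties. Each of its symbols occurs exactly
$\mu_k(i)$ times. Its length $N_k(i,x)$ is at most $A_{i+c}(cx)$. It can be cut into at most
$N_k(i,x)/x$ blocks.
\end{lemma}

We prove this for $k\le3$ here and for $k\ge4$ in Section~\ref{sub:tree}. For $y\ge1$, the value
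$A_d(y)$ is increasing in $y$ and nondecreasing in $d$. For $d\ge2$ we also have
\begin{equation}\label{eq:ack}
A_d(y+1)\ge2A_d(y),\qquad A_d(y)\ge2^y,\qquad
A_d^{(t)}(y)\le A_d^{(t)}(A_{d+1}(y))=A_{d+1}(y+t),
\end{equation}
where $f^{(t)}$ denotes the $t$-fold iterate of $f$.

The sequences for $k=3$ are a variant of those of Nivasch~\cite[Section~6]{Niv}, which refine the
construction of Hart and Sharir~\cite{HS}. The terms ``live'' and ``dead'' are Pettie's~\cite{Pet3}. We
include the construction because we need it for all values of the parameters.

\begin{proof}[Proof of Lemma~\ref{lem:seq} for $k=2,3$]
If a sequence shatters a pair twice, then its restriction to the pair changes symbol at least four
times, so it contains the pattern $ababa$. For $k=2$ take $1\,2\cdots x\,x\cdots2\,1$. It has no
$ababa$, and it has no subsequence $bac$ with $a<b<c$.

Next, every sequence without $ababa$ is $3$-thin (compare~\cite[Section~3.2]{CK}). Indeed, suppose that
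$\{a,b,c,d\}$ is shattered, where the symbols are listed in order of first occurrence. If the earliest
copy of $ba$ ends before the earliest copy of $dc$, then a copy of $dcba$ extends it to $baba$, and the
first $a$ completes $ababa$. Otherwise $badc$ yields $cdcdc$ in the same way.

We construct sequences $Z(i,j)$ cut into \emph{live} and \emph{dead} blocks. A symbol \emph{starts} in
the block of its first occurrence and \emph{ends} in the block of its last. We maintain three properties.
\begin{itemize}
\item[(Z1)] Each live block has length $j$. Each symbol occurs $2i$ times, starts and ends in live
blocks, and has all its other occurrences in dead blocks.
\item[(Z2)] Two symbols with no common live block do not form the pattern $ababa$.
\item[(Z3)] Two symbols that start in the same block have no other common block, and after that block
all occurrences of one precede all occurrences of the other. The mirror statement holds for two symbols
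that end in the same block.
\end{itemize}
These imply that $Z(i,j)$ has no $ababa$, whatever the order within the live blocks.

For $j\ge1$, let $Z(1,j)$ consist of $j+1$ live blocks, with one symbol for each pair of blocks that
occurs in exactly these two. For $i\ge2$, let $Z(i,0)$ consist of eight empty live blocks. Now let
$i\ge2$ and $j\ge1$, and let $\ell$ be the number of live blocks of $Z(i,j-1)$. We obtain $Z(i,j)$ from
$Z(i-1,\ell)$, whose symbols we call \emph{old}, by replacing every live block as follows.

By (Z3), the symbols starting in the block can be numbered $a_1,\dots,a_p$ so that their later
occurrences form $a_1^+\cdots a_p^+$. Here $a^+$ is a nonempty run of $a$'s, and $a^*$ will be a
possibly empty one. Likewise, the symbols ending in the block can be numbered $b_1,\dots,b_q$ so that
their earlier occurrences form $b_1^+\cdots b_q^+$. We have $p+q=\ell$. Take a copy of $Z(i,j-1)$ on new
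symbols, and add $b_1,\dots,b_q,a_1,\dots,a_p$, in this order, one to each of its live blocks. Put the
dead block $b_q\cdots b_1$ before the copy and the dead block $a_p\cdots a_1$ after it. The result
replaces the live block.

Property (Z1) is clear. We check (Z2) and (Z3) for each type of pair.
\begin{itemize}
\item Two old symbols never share a live block of $Z(i,j)$. If they shared none before, then we have only
doubled some occurrences, and (Z2) persists. Otherwise they are $a_s,a_t$ or $b_s,b_t$ with $s<t$, or
$b_s,a_t$. They now form $a_sa_t\,a_ta_s\,a_s^+a_t^+$, $b_s^+b_t^+\,b_tb_s\,b_sb_t$ or $b_s^+a_t^+$,
respectively, and none of these contains $ababa$.
\item Two new symbols from one copy inherit both properties. Two from different copies do not interleave.
\item Let $y$ be new and $a$ old. If $a$ was not added to the copy containing $y$, they form
$a^*y^+a^*$. If it was added and starts there, they form $y^*ay^*a^+$, with the last run outside the
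copy. This gives (Z2) and (Z3). The case where $a$ ends there is symmetric.
\end{itemize}

Let $L(i,j)$ be the number of live blocks of $Z(i,j)$, and let $\rho(i,j)L(i,j)$ be the number of dead
ones. For $i\ge2$, $j\ge1$ and $\ell=L(i,j-1)$ we have
\[
L(i,j)=\ell\,L(i-1,\ell),\qquad\rho(i,j)=\rho(i,j-1)+\frac{2+\rho(i-1,\ell)}{\ell}.
\]
Since $\ell\ge2^{j+2}$ and $\rho(1,j)=\rho(i,0)=0$, induction on $i$ gives
$\rho(i,j)\le\sum_{t\ge1}3/2^{t+2}<1$. By (Z1), the sequence has $jL(i,j)/2$ symbols and length
$ijL(i,j)$. So $S_3(i,x)=Z(i,2x)$ has the required multiplicity and number of blocks.

Finally, we claim that $L(i,j)\le A_{i+1}(3j+3)$. This holds for $i=1$ and for $j=0$. In the remaining
cases, induction and~\eqref{eq:ack} give
\[
L(i,j)\le A_i(3\ell+3)^2\le A_i^{(3)}(\ell)\le A_i^{(3)}(A_{i+1}(3j))=A_{i+1}(3j+3).
\]
With $z=A_{i+1}(6x+3)$, we conclude that $N_3(i,x)\le z^3\le A_{i+1}(z)\le A_{i+2}(6x+5)$.
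\end{proof}

\subsection{Sequences from trees}\label{sub:tree}

We use the composition and shuffling operations of~\cite{ASS,Niv,Pet3}, with one of the recursions
unrolled into a tree. As in Pettie's construction of formation-free sequences~\cite[Section~2]{Pet3},
the odd orders are built up from order $3$.

Consider a rooted tree whose children are ordered, so that the leaves are ordered from left to right.
We count a node as lying below itself. Each inner node $u$ has its own alphabet, disjoint from the
others, and $u$ is the \emph{home} of these symbols. The node $u$ assigns at most one of its symbols as a
\emph{label} to each leaf below it, subject to one rule: \emph{leaves below the same child of $u$
receive distinct labels from $u$}. Let $T_u$ be the sequence of labels assigned by $u$, read from left
to right. For each leaf $\lambda$, let $W_\lambda$ be a sequence whose symbols are labels of $\lambda$.
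Let $W$ be the concatenation of the sequences $W_\lambda$ from left to right.

\begin{lemma}\label{lem:tree}
Let $k\ge4$. If every $T_u$ is $k$-thin and every $W_\lambda$ is $(k-2)$-thin, then $W$ is $k$-thin.
\end{lemma}

\begin{proof}
We use the following facts. The occurrences of a symbol lie in leaves below its home, and these leaves
form an interval. So the homes of a shattered set lie on one path from the root. A symbol whose home is
strictly above a node labels at most one leaf below that node. A leaf has at most one label from each
alphabet, so a subsequence of $W$ made of distinct symbols with home $u$ is also a subsequence of $T_u$.

\medskip
\emph{Suppose first that $W$ shatters a set $K$ of $k+1$ symbols.} Then every sequence of distinct
symbols of $K$ occurs in $W$. Let $u$ be the deepest node below which at least two symbols of $K$ have
their homes. Split $K$ into $K^+$, $K^0$ and $K^-$, according to whether the home is strictly above $u$,
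equal to $u$, or strictly below $u$. Then $|K^-|\le1$, and the set $J=K^0\cup K^-$ has at least two
elements. Each $a\in K^+$ occurs between two symbols of $J$, so it labels exactly one leaf $\lambda(a)$
below $u$. Every occurrence of $a$ between two symbols of $J$ lies in that leaf. If $K^-=\{x\}$, let
$u'$ be the child of $u$ below which $x$ has its home.

\emph{Case 1: $|K^+|\ge2$.} For distinct $a,b\in K^+$ and distinct $y,y'\in J$, the subsequences $yaby'$
and $ybay'$ show that $\lambda(a)=\lambda(b)$. Call this common leaf $\lambda$. If $J=\{y,y'\}$, the
subsequences $y\sigma y'$, where $\sigma$ runs over the orderings of $K^+$, show that $W_\lambda$
shatters $k-1$ symbols. This is impossible. If $|J|\ge3$, then for each $z\in K^0$ a subsequence
$yazby'$ with $y,y'\in J\setminus\{z\}$ shows that $z$ labels $\lambda$. This is impossible as
$|K^0|\ge2$.

\emph{Case 2: $K^+=\{a\}$ and $K^-=\emptyset$.} Choose $z\in K^0$ so that no symbol of
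$B=K^0\setminus\{z\}$ labels $\lambda(a)$. Let $\sigma$ run over the orderings of $B$. The subsequences
$\sigma az$ and $za\sigma$ show that the parts of $T_u$ before and after $\lambda(a)$ both shatter $B$.
As $|B|=k-1$, this contradicts the thinness of $T_u$.

\emph{Case 3: $K^+=\{a\}$ and $K^-=\{x\}$.} Take distinct $z,z'\in K^0$, and consider occurrences of
$xzaz'$ and $z'azx$. In both, $a$ lies in $\lambda(a)$, once after $x$ and once before $x$. So
$\lambda(a)$ is below $u'$. Both occurrences of $z$ then lie below $u'$, and hence in the same leaf. This
leaf is neither after nor before $\lambda(a)$, so $z$ labels $\lambda(a)$. By symmetry so does $z'$, a
contradiction.

\emph{Case 4: $K^+=\emptyset$.} If $K^-=\emptyset$, then $T_u$ shatters $K$, which is impossible. So let
$K^-=\{x\}$. Write $T_u=T_1T_2T_3$, where $T_2$ is the block of labels assigned below $u'$. The
subsequences $\sigma x$ and $x\sigma$ show that $T_1T_2$ and $T_2T_3$ both shatter $K^0$. Let $z$ be the
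first symbol of $K^0$ in $T_2$, or any symbol of $K^0$ if there is none. The orderings of $K^0$ that end
with $z$ show that $T_1$ shatters $K^0\setminus\{z\}$. So $T_u$ shatters these $k-1$ symbols twice, a
contradiction.

\medskip
\emph{Suppose next that $W$ shatters a set $K$ of $k-1$ symbols twice.} Let $t$ be a position that
witnesses this, and let $\lambda$ be its leaf. If all symbols of $K$ have the same home $u$, then $T_u$
shatters $K$ twice, which is impossible. Otherwise choose $x\in K$ with the deepest home $u$. As $x$
occurs in both the prefix and the suffix, $\lambda$ is below $u$.

Let $a\in K$ have its home strictly above $u$. The prefix contains $xa$ and the suffix contains $ax$. So
the only leaf below $u$ labeled by $a$ is neither after nor before $\lambda$, and hence equals
$\lambda$. Suppose that another symbol $z\in K$ has home $u$. Then the subsequences $xaz$ and $zax$ of
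the prefix force both $z$ and $x$ to label $\lambda$, which is impossible. Thus every symbol of
$K\setminus\{x\}$ has its home strictly above $u$, and labels no leaf below $u$ except $\lambda$. The
subsequences $x\sigma$ of the prefix and $\sigma x$ of the suffix now show that $W_\lambda$ shatters
$K\setminus\{x\}$ twice. Since $k-2\ge\max\{k-3,2\}$, this contradicts the thinness of $W_\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seq} for $k\ge4$]
We use induction on $k$, and for fixed $k$ on $i$. We begin with the single block
$S_k(0,x)=1\,2\cdots x$, whose symbols have multiplicity $\mu_k(0)=1$.

Let $i\ge1$, and let $j$ be the number of symbols of $S_{k-2}(i,2x)$. We build a tree with all leaves at
depth $j$, in which a node of height $h$ has $\ell_h$ leaves below it. Thus $\ell_0=1$. Given
$\ell=\ell_{h-1}$, subdivide the blocks of $S_k(i-1,\ell)$ to obtain $b\le2N_k(i-1,\ell)/\ell$ blocks of
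length at most $\ell$. Each node $u$ of height $h$ gets $b$ children, and $T_u$ is a copy of
$S_k(i-1,\ell)$ on new symbols. Its $t$th block labels the first leaves below the $t$th child. Then
\begin{equation}\label{eq:ell}
\ell_h=b\ell\le2N_k(i-1,\ell_{h-1}),
\end{equation}
so $u$ labels at least half of the leaves below it. Consequently, a leaf has at most $j$ labels, and the
average leaf has at least $j/2$.

For each leaf $\lambda$, take a copy of $S_{k-2}(i,2x)$, rename some of its symbols bijectively to the
labels of $\lambda$, and delete the other symbols. This is $W_\lambda$. Put $S_k(i,x)=W$. By
Lemma~\ref{lem:tree}, this sequence is $k$-thin. Each symbol occurs
$\mu_k(i-1)\mu_{k-2}(i)=\mu_k(i)$ times. The length is at least $\frac12\ell_jN_{k-2}(i,2x)$, and there
are at most $\ell_jN_{k-2}(i,2x)/(2x)$ blocks, as required.

It remains to bound the length from above. Let $c$ be the constant for $k-2$, and put
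$G_i(x)=A_{i+c}(2cx)$. Choose $c'>c$ so that $A_{c'}(y)\ge8cy$ for all $y\ge3$. We claim that
\[
N_k(i,x)\le A_{i+c'}(8G_i(x)).
\]
This is clear for $i=0$. Let $i\ge1$ and $f=A_{i-1+c'}$. For $y\ge\max\{\ell,3\}$, the induction
hypothesis gives
\[
2N_k(i-1,\ell)\le2f(8f(2cy))\le f^{(5)}(y).
\]
So $\ell_j\le f^{(5j)}(3)\le A_{i+c'}(5j+3)$ by~\eqref{eq:ell} and~\eqref{eq:ack}. With $G=G_i(x)$ we
have $j\le N_{k-2}(i,2x)\le G$. Therefore
\[
N_k(i,x)\le G\ell_j\le2^GA_{i+c'}(5G+3)\le A_{i+c'}(8G),
\]
which proves the claim. It follows that $N_k(i,x)\le A_{i+c'}^{(3)}(2cx)\le A_{i+c'+1}(2cx+3)$, a bound
of the required form.
\end{proof}

\subsection{Matrices and sets of permutations}\label{sub:final}

\begin{lemma}\label{lem:n}
Fix $k\ge3$. For every large $n$ there are an integer $i=\alpha(n)-O(1)$ and a sequence on the symbols
$1,\dots,n$ that shatters no $k+1$ symbols, contains each symbol exactly $\mu_k(i)$ times, and can be
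cut into at most $2n/i^2$ blocks.
\end{lemma}

\begin{proof}
Take $c$ from Lemma~\ref{lem:seq}, and put $i=\alpha(n)-c-3$ and $x=i^2\mu_k(i)$. For $d\ge3$ we have
\[
A_{d+1}(3)=A_d(4)=A_{d-1}(A_d(3))\ge2^{A_d(3)} .
\]
Since $\log x$ is bounded by a polynomial in $i$, it follows that $cx\le A_{i+c+1}(3)$ for large $n$.
Hence
\[
N_k(i,x)\le A_{i+c}(A_{i+c+1}(3))=A_{\alpha(n)-1}(3)<n .
\]
So $S_k(i,x)$ has $n_0<n$ symbols and at most $n_0/i^2$ blocks. Concatenate $\lceil n/n_0\rceil$ copies
on disjoint alphabets and delete the surplus symbols. Two symbols from different copies occur in only
one order, so no $k+1$ symbols are shattered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The upper bound is Corollary~\ref{cor:pub}. For the lower bound, take the sequence of
Lemma~\ref{lem:n}. Form the $n\times n$ matrix whose entry $(p,c)$ is $1$ exactly when there is a $p$th
block and it contains $c$. This matrix has $n\mu_k(i)$ $1$-entries. If some $k+1$ columns contained all
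permutation matrices of order $k+1$, the sequence would shatter the corresponding symbols.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $k\ge3$, and cut the sequence of Lemma~\ref{lem:n} into $m=\lfloor2n/i^2\rfloor$ blocks, some of
which may be empty. As in~\cite{CK}, choose one occurrence of every symbol. Let $\pi(c)$ be the rank of
the chosen occurrence of $c$ among all the chosen occurrences. Any set shattered by the resulting
permutations is shattered by the sequence, so their VC-dimension is at most $k$.

There are $\mu_k(i)^n$ choices. Each is determined by $\pi$ together with the number of chosen
occurrences in each block. Therefore
\[
r_k(n)\ge\mu_k(i)^n\Big/\binom{n+m}{m}
\ge\Bigl(\mu_k(i)\Bigl(1-O\Bigl(\frac{\log i}{i^2}\Bigr)\Bigr)\Bigr)^n .
\]
For $k=3$ this is at least $(2i-O(1))^n$, and for $k\ge4$ and large $n$ it is at least $\mu_k(i-1)^n$.
\end{proof}

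\end{document}
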